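# Infinite-exponent partition relations for weakly Ramsey non-P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass proved that a (2,4)-weakly Ramsey non-P-point satisfies the best possible partition relation in every finite exponent. He asked whether it must also satisfy certain infinite-exponent relations. We extend his theorem to infinite exponents, and determine exactly for which infinite configurations the extension is provable, for clopen, open and analytic partitions. Under CH both parts of his question have a negative answer, even for clopen partitions. Under PFA the first part has a positive answer, because every such ultrafilter is then a selective-indexed sum of non-isomorphic selective ultrafilters.

## 1. Introduction

Ultrafilters are nonprincipal. The *sections* of $H\subseteq\omega^2$ are the sets $H(x)=\{y:(x,y)\in H\}$, and $\pi_1,\pi_2$ are the two projections. An ultrafilter $\mathcal W$ on $\omega^2$ is in *standard position* if $\pi_1$ is neither constant nor finite-to-one on any member of $\mathcal W$. Every non-P-point is isomorphic to such an ultrafilter.

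$\mathcal W$ is *$(n,t)$-weakly Ramsey* if every finite colouring of $[\omega^2]^n$ takes at most $t$ values on $[H]^n$ for some $H\in\mathcal W$. For brevity, a **(2,4)-ultrafilter** is a (2,4)-weakly Ramsey ultrafilter in standard position.

A *sum* is an ultrafilter of the form
$$\mathcal U\text{-}\textstyle\sum_x\mathcal V_x=\{H:\{x:H(x)\in\mathcal V_x\}\in\mathcal U\}.$$
Following [4], it is *sisnis* if $\mathcal U$ and all $\mathcal V_x$ are selective and the $\mathcal V_x$ are pairwise non-isomorphic.

### Patterns

A *pattern* of length $\ell\le\omega$ is a map $p:\ell\to\ell$ such that $p(i)\le i$, $p(p(i))=p(i)$, and every fixed point has another preimage. The fixed points are called *roots*. Any other $i$ is a *child* of $p(i)$. The children of a root form its *column*. A *cut* is a number $n$ such that $p(i)\ge n$ for all $i\ge n$.

A *realization* of $p$ in $H\subseteq\omega^2$ is a strictly increasing sequence $z$ of length $\ell$ with $(z_{p(i)},z_i)\in H$ for every child $i$. Let $[H]_p$ be the set of these realizations. Thus a pattern prescribes how the first and second coordinates of a set of points are interleaved.

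The $n$-types of [4] are the patterns with $n$ children. Their number is denoted $T(n)$, and $T(2)=4$. The $\omega$-types of [4] are the patterns with infinitely many columns, all infinite. We identify $[\omega]^\omega$ with the space of increasing sequences. Sending $z$ to its set of points $(z_{p(i)},z_i)$ is a homeomorphism onto the space of planar sets of type $p$ used in [4].

Let $p$ be infinite and let $\Gamma$ be a class of subsets of $[\omega]^\omega$. We call $\mathcal W$ **$\Gamma$-Ramsey for $p$** if for every $\mathcal X\in\Gamma$ there is $H\in\mathcal W$ with $[H]_p\subseteq\mathcal X$ or $[H]_p\cap\mathcal X=\emptyset$.

A *Lévy–Mahlo model* is one obtained by Lévy-collapsing to $\omega$ all cardinals below a Mahlo cardinal. It satisfies CH.

### Previous results

A selective ultrafilter satisfies the partition relations in all finite exponents (Kunen). It also satisfies the infinite-exponent relation for analytic sets, and in a Lévy–Mahlo model for sets in $\mathrm{HOD}(\mathbb R)$ (Mathias [11]).

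Blass, Dobrinen and Raghavan [5] showed that two classes of non-P-points are $(n,T(n))$-weakly Ramsey for all $n$, which is best possible. These are the sisnis ultrafilters and the ultrafilters generic for $\mathcal P(\omega^2)/(\mathrm{Fin}\otimes\mathrm{Fin})$. The generic ultrafilters were studied further in [6, 7]. Blass [4] proved:

* Every (2,4)-ultrafilter is $(n,T(n))$-weakly Ramsey for all $n$.
* Sisnis and generic ultrafilters are analytic-Ramsey for every $\omega$-type, with a corresponding $\mathrm{HOD}(\mathbb R)$ result for Lévy–Mahlo models. Dobrinen [6] independently proved the analytic result for generic ultrafilters and one $\omega$-type.

His paper ends with a two-part question. Must every (2,4)-ultrafilter be analytic-Ramsey for $\omega$-types? In a Lévy–Mahlo model, must it be $\mathrm{HOD}(\mathbb R)$-Ramsey for them? To my knowledge, both parts have remained open.

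### New results

**Theorem A.** *Let $\mathcal W$ be a (2,4)-ultrafilter and $p$ an infinite pattern.*

1. *If all columns of $p$ are finite, then $\mathcal W$ is clopen-Ramsey for $p$.*
2. *If $p$ has infinitely many cuts, then $\mathcal W$ is analytic-Ramsey for $p$. In a Lévy–Mahlo model it is $\mathrm{HOD}(\mathbb R)$-Ramsey for $p$.*

Either part implies Blass's finite-exponent theorem. A single ultrafilter shows that both hypotheses on $p$ are optimal.

**Theorem B.** *Assume CH, and let $\mathcal U$ be selective. There is a (2,4)-ultrafilter $\mathcal W$ with $\pi_1(\mathcal W)=\mathcal U$ such that, for every infinite pattern $p$:*

1. *If $p$ has an infinite column, there is a continuous $c:[\omega]^\omega\to\omega$ that takes every value on $[H]_p$ for every $H\in\mathcal W$.*
2. *If $p$ has only finitely many cuts, then $\mathcal W$ is not open-Ramsey for $p$.*

The infinite patterns therefore fall into three classes.

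| Pattern | Example | Holds in ZFC | Fails for some $\mathcal W$ under CH |
|---|---|---|---|
| infinitely many cuts | $x_0<y_0<x_1<y_1<\cdots$ | analytic | |
| finite columns, finitely many cuts | $x_0<x_1<y_0<x_2<y_1<\cdots$ | clopen | open |
| an infinite column | every $\omega$-type | | clopen |

Theorem B cannot be proved from the existence of selective ultrafilters alone, assuming PFA is consistent.

**Theorem C.** *Assume PFA. The (2,4)-ultrafilters are exactly the sisnis ultrafilters, and each is analytic-Ramsey for every infinite pattern.*

Thus the second part of Blass's question has answer **no**. The first part has answer **no under CH and yes under PFA**. The positive answer is not vacuous, since sisnis ultrafilters exist under Martin's axiom.

## 2. Preliminaries

Let $\mathcal W$ be in standard position and put $\mathcal U=\pi_1(\mathcal W)$. Deleting the finite sections from a member of $\mathcal W$ leaves a member of $\mathcal W$. Also $\{(x,y):y>h(x)\}\in\mathcal W$ for every $h:\omega\to\omega$.

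A set $B\subseteq\omega$ *decides* a family $\mathcal C\subseteq\mathcal P(\omega)$ if, for every $C\in\mathcal C$, one of $B\cap C$ and $B\setminus C$ is finite. Consider two properties of $\mathcal W$.

* **(3F)** Every function on $\omega^2$ is, on some member of $\mathcal W$, constant, one-to-one, or of the form $g\circ\pi_1$ with $g$ one-to-one.
* **(Conv)** For every countable $\mathcal C\subseteq\mathcal P(\omega)$, there is $H\in\mathcal W$ all of whose sections decide $\mathcal C$.

**Lemma 2.1** (Blass). *Every (2,4)-ultrafilter satisfies (3F) and (Conv).*

*Proof.* Section 4 of [4] proves (3F). It also proves that any finite colouring of the pairs $\{(x,y),(x,y')\}$ with $x<y<y'$ has a homogeneous set in $\mathcal W$.

For (Conv) we repeat an argument from [4, §5]. Let $\mathcal C=\{C_k:k\in\omega\}$, and let $\chi(y)\in2^\omega$ record which $C_k$ contain $y$. Colour a pair according to whether $\chi(y)<_{\rm lex}\chi(y')$. Along each infinite section of a homogeneous set, $\chi$ is eventually lexicographically monotone, and hence converges coordinatewise. ∎

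Call $H$ *$h$-sparse* if it has the following properties:

* it lies above the diagonal, and $\pi_2$ is one-to-one on it;
* $\pi_1[H]\cap\pi_2[H]=\emptyset$;
* the set $Z=\pi_1[H]\cup\pi_2[H]$ satisfies $\min Z>h(0)$, and $h(a)<b$ whenever $a<b$ are in $Z$.

**Lemma 2.2.** *Suppose $\mathcal W$ is in standard position and satisfies (3F).*

(a) *$\mathcal U$ is selective.*

(b) *Given $H_n\in\mathcal W$ for $n\in\omega$, there is $H\in\mathcal W$ such that, for each $n$, $H(x)\subseteq H_n(x)$ for all but finitely many $x$.*

(c) *For every $h$, $\mathcal W$ has an $h$-sparse member.*

*Proof.* (a) Apply (3F) to functions $g\circ\pi_1$. These are not one-to-one on any member of $\mathcal W$.

(b) Let $f(x,y)$ be the least $n\le x$ with $(x,y)\notin H_n$, or $x+1$ if there is none. Since $f$ is bounded on each section, it is not one-to-one on any member of $\mathcal W$. Since $\{f>n\}\in\mathcal W$ for every $n$, it is not constant on any member. So on some $H\in\mathcal W$ it equals $g\circ\pi_1$ with $g$ one-to-one. Then $H(x)\subseteq H_n(x)$ whenever $g(x)>n$.

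(c) Choose $0=m_0<m_1<\cdots$ with $h(a)<m_{n+1}$ for all $a<m_n$. Let $g(a)=n$ on $[m_n,m_{n+1})$. Then $g(b)\ge g(a)+2$ implies $b>h(a)$.

As $g$ is finite-to-one, (3F) and (a) give $H\in\mathcal W$ such that $g\pi_2$ is one-to-one on $H$ and $g$ is one-to-one on $\pi_1[H]$. We may assume that $g\pi_1$ and $g\pi_2$ each have constant parity on $H$.

For $\varepsilon\in\{-1,0,1\}$, the ultrafilter $(g\pi_1+\varepsilon)(\mathcal W)$ on $\mathbb Z$ is selective. The ultrafilter $(g\pi_2)(\mathcal W)$ is isomorphic to $\mathcal W$, so it is not selective. Hence we can shrink $H$ so that $(g\pi_2)[H]$ is disjoint from all three sets $(g\pi_1+\varepsilon)[H]$. Now distinct coordinates of $H$ have $g$-values differing by at least 2. Finally, intersect $H$ with $\{(x,y):h(0)<x<y\}$. ∎

## 3. Proof of Theorem A

### Clopen partitions

By Lemma 2.1, the next proposition gives Theorem A(1).

**Proposition 3.1.** *If $\mathcal W$ is in standard position and satisfies (3F) and (Conv), then it is clopen-Ramsey for every infinite pattern $p$ with finite columns.*

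*Proof.* Let $c:[\omega]^\omega\to2$ be continuous. Let $N(m)$ be the least $N\ge m$ such that $p(i)\ge m$ for all $i\ge N$. It exists because the columns are finite. The function $N$ is nondecreasing and $N(0)=0$.

For an increasing sequence $s$ of length $m$, let $[s;H,h]$ be the set of $z\in[\omega]^\omega$ extending $s$ such that

* $z_i>h(z_{i-1})$ for all $i\ge m$, where $z_{-1}=0$;
* $(z_{p(i)},z_i)\in H$ for every child $i$ with $p(i)\ge m$.

No membership condition is imposed on children of roots below $m$. Shrinking $H$ or increasing $h$ shrinks this set.

**Claim.** *For every $s$ there are $H\in\mathcal W$ and $h$ such that, on $[s;H,h]$, the value $c(z)$ depends only on $z\restriction N(|s|)$.*

This is trivial if $c$ is constant on the extensions of $s$. The remaining $s$ form a well-founded tree, by continuity. So we may assume inductively that every increasing $s^\frown a$ has witnesses $H_a,h_a$. Put $m=|s|$.

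By Lemma 2.2(b), choose $H\in\mathcal W$ and $h$ such that $H(x)\subseteq H_a(x)$ for $x>h(a)$, and $h(n)\ge h_a(n)$ for $a\le n$. If $z\in[s;H,h]$ and $a=z_m$, then $z\in[s^\frown a;H_a,h_a]$. Since $N(m+1)>m$, the value $c(z)$ depends only on $z\restriction N(m+1)$ for $z\in[s;H,h]$.

We now remove coordinates one at a time. Suppose $n\ge N(m)$ and $c(z)=g(z\restriction(n+1))$ on $[s;H,h]$, where $g:\omega^{n+1}\to2$. Define $g':\omega^n\to2$ as follows.

* If $n$ is a root, use that $\mathcal U$ is a P-point to find $X\in\mathcal U$ on which every function $a\mapsto g(t^\frown a)$ is eventually constant. Let $g'(t)$ be the eventual value, and replace $H$ by $H\cap(X\times\omega)$. Since $n\ge m$ and $n$ has a child, $z_n\in X$ for all $z\in[s;H,h]$.
* If $n$ is a child, use (Conv) to shrink $H$ so that every function $a\mapsto g(t^\frown a)$ is eventually constant on every section. Let $g'(t)$ be its eventual value on $H(t_{p(n)})$, chosen arbitrarily if that section is finite. Since $p(n)\ge m$, we have $z_n\in H(z_{p(n)})$ for all $z\in[s;H,h]$.

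In either case each $t$ has finitely many exceptional values $a$. Only finitely many increasing $t$ have a given last entry. So we can increase $h$ until $h(t_{n-1})$ bounds the exceptions for every increasing $t$. Then $c(z)=g'(z\restriction n)$ on $[s;H,h]$. Finitely many such steps prove the claim.

For $s=\emptyset$, the claim says that $c$ is constant on $[\emptyset;H,h]$. If $H'\subseteq H$ is an $h$-sparse member of $\mathcal W$, then $[H']_p\subseteq[\emptyset;H,h]$. ∎

**Corollary 3.2.** *Under the same hypotheses on $\mathcal W$, every finite colouring of the realizations of a finite pattern $q$ is constant on $[H]_q$ for some $H\in\mathcal W$. Moreover, $\mathcal W$ is $(n,T(n))$-weakly Ramsey for every $n$.*

*Proof.* Append to $q$ infinitely many blocks, each consisting of a root and one child. Every realization of $q$ in a member of $\mathcal W$ extends to a realization of this pattern in the same set. So the first assertion follows from Proposition 3.1. For the second, every $n$-element subset of a sparse set realizes one of the $T(n)$ patterns with $n$ children. ∎

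### Analytic partitions

We need a standard Ramsey theorem for ultrafilter-branching trees; see [10, 11, 3] for results of this kind. We include a proof of the form we use.

Let $E$ be countably infinite and let $\mathcal D_k$ ($k\in\omega$) be ultrafilters on $E$. A *system* $S$ assigns to each $t\in E^{<\omega}$ a set $S(t)\in\mathcal D_{|t|}$. A sequence $b$ *obeys $S$ from $n$ on* if $b_k\in S(b\restriction k)$ for all $k\ge n$. It *obeys $S$* if this holds with $n=0$.

**Lemma 3.3.** *If $\mathcal X\subseteq E^\omega$ is analytic, there is a system $S$ such that $\mathcal X$ contains all or none of the sequences obeying $S$. In a Lévy–Mahlo model this holds for all $\mathcal X\in\mathrm{HOD}(\mathbb R)$.*

*Proof.* Let $[t,S]$ be the set of infinite extensions of $t$ that obey $S$ from $|t|$ on, and call $t$ its stem. Let $\mathbb L$ be the forcing consisting of these sets, ordered by inclusion.

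*(i) Every sentence is decided by a condition with empty stem.* Suppose that for $\mathcal D_{|t|}$-many $e$, some condition with stem $t^\frown e$ decides the sentence. Then $\mathcal D_{|t|}$-many of these conditions decide it the same way, and their union is a deciding condition with stem $t$. So if (i) failed, there would be a system $S$ such that no finite sequence obeying $S$ is the stem of a deciding condition. No extension of $[\emptyset,S]$ would then decide the sentence, which is impossible.

*(ii) For every dense open $O\subseteq\mathbb L$, there is a system $S_O$ such that every sequence obeying $S_O$ from some point on lies in a member of $O$.* Give rank 0 to the stems $t$ of members of $O$, and choose $[t,S_t]\in O$ for each. Give $t$ rank at most $\alpha$ if $\mathcal D_{|t|}$-many immediate successors have rank below $\alpha$. Every node gets a rank, since otherwise the unranked nodes would yield a condition with no extension in $O$.

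Choose $S_O(u)$ inside $S_t(u)$ for all initial segments $t$ of $u$ of rank 0. If $u$ has positive rank, require also that each element of $S_O(u)$ lowers the rank. A sequence that eventually obeys $S_O$ reaches a node $t$ of rank 0 and lies in $[t,S_t]$.

Now let $M$ be a transitive model of enough set theory that contains $E$ and $\langle\mathcal D_k\cap M:k\in\omega\rangle$. Suppose that the systems in $M$ can be listed externally as $S_0,S_1,\dots$. Given a sentence of the forcing language of $\mathbb L^M$, arrange by (i) that $[\emptyset,S_0]$ decides it. Put $S(t)=\bigcap_{j\le|t|}S_j(t)$.

If $b$ obeys $S$, the conditions of $\mathbb L^M$ whose reinterpretations contain $b$ form a filter. It is $M$-generic by (ii), and it contains $[\emptyset,S_0]$. So the sentence has the same truth value in $M[b]$ for all such $b$.

For analytic $\mathcal X$, let $M$ be the collapse of a suitable countable elementary submodel. Membership of $b$ in $\mathcal X$ is absolute to $M[b]$, and we are done.

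Finally, let the universe be $V_0[G]$, obtained by collapsing below a Mahlo cardinal $\kappa$. There is an inaccessible $\lambda<\kappa$ of $V_0$ such that $M=V_0[G\restriction\lambda]$ contains the real parameter of $\mathcal X$ and $\langle\mathcal D_k\cap M:k\in\omega\rangle$. Indeed, by the $\kappa$-chain condition, membership in $\mathcal D_k$ of each name for a subset of $E$ is decided by a maximal antichain bounded below $\kappa$, and we take an inaccessible closure point.

The systems of $M$ are countable in $V_0[G]$. For $b$ as above, Solovay's factor lemma shows that $V_0[G]$ is a Lévy collapse extension of $M[b]$. By homogeneity of the collapse, "$b\in\mathcal X$" is equivalent to a fixed statement about $b$ in $M[b]$. ∎

*Proof of Theorem A(2).* The cuts divide $p$ into finite patterns $q_0,q_1,\dots$. Let $E$ be the set of nonempty finite increasing sequences. By Corollary 3.2, the sets $[H]_{q_k}$ with $H\in\mathcal W$ generate an ultrafilter $\mathcal D_k$ on $E$.

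Apply Lemma 3.3 to the set of $b\in E^\omega$ whose concatenation belongs to the given set $\mathcal X$. This gives a system $S$. For each $t\in E^{<\omega}$, choose $H_t\in\mathcal W$ with $[H_t]_{q_{|t|}}\subseteq S(t)$.

For each $a$, only finitely many $t$ have an increasing concatenation that ends in $a$. By Lemma 2.2(b), there are $H\subseteq H_\emptyset$ in $\mathcal W$ and $h$ such that $H(x)\subseteq H_t(x)$ for all these $t$ whenever $x>h(a)$. Shrink $H$ to be $h$-sparse. Then the sequence of blocks of every $z\in[H]_p$ obeys $S$. ∎

## 4. Proof of Theorem B

As in the CH construction of [4, §4], we build an $\omega_1$-sequence of generators with rich sections. Here richness means carrying a labelling that takes every value. The labelling at each stage is coded by the labels of the preceding stage, so that one fixed procedure can recover labels from arbitrarily late stages.

### One step

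Partition $\omega$ into infinite sets $N_x$ ($x\in\omega$). Enumerate the finite partial functions from $\omega$ to $\omega$, without repetition, as $e_0=\emptyset,e_1,e_2,\dots$.

A *labelled set* is a pair $(H,L)$ such that $H(x)\subseteq N_x$ for every $x$, and $L:\pi_2[H]\to\omega$ takes every value infinitely often on every $H(x)$. A labelled set $(H',L')$ is *coded in* $(H,L)$ if $H'\subseteq H$ and the following hold.

* **(C1)** If $x\le x'$ and $y\in H'(x)$, then $e_{L(y')}(y)=L'(y)$ for all but finitely many $y'\in H'(x')$.
* **(C2)** If $x<x'$, $y\in N_x$, $y'\in H'(x')$, and $e_{L(y')}(y)$ is defined, then $y\in H'(x)$ and $e_{L(y')}(y)=L'(y)$.

Since each $e_n$ is finite, (C1) with $x=x'$ shows that **$L$ is finite-to-one on each $H'(x)$**.

A *task* is a triple $(f,h,\mathcal C)$ with $f:\omega^2\to\omega$, $h:\omega\to\omega$, and $\mathcal C=\{C_k:k\in\omega\}\subseteq\mathcal P(\omega)$.

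**Lemma 4.1.** *Let $(H,L)$ be a labelled set and $(f,h,\mathcal C)$ a task. For each $x$, let $\mathcal B_x$ be a countable family of subsets of $H(x)$, on each of which $L$ is finite-to-one. There is $(H',L')$ coded in $(H,L)$ such that:*

1. *each $H'(x)$ lies above $h(x)$, decides $\mathcal C$, and is almost disjoint from every member of $\mathcal B_x$;*
2. *$f$ is one-to-one on $\{(x,y)\in H': f(x,\cdot)\text{ is finite-to-one on }H(x)\}$.*

*Proof.* First we choose $K\subseteq H$. Enumerate each $\mathcal B_x$, and list the pairs $(x,n)$, each infinitely often. At step $k$, with pair $(x,n)$, put into $K$ a new point $(x,y)\in H$ such that $L(y)=n$, $y>h(x)$, and $y$ avoids the first $k$ members of $\mathcal B_x$. If $f(x,\cdot)$ is finite-to-one on $H(x)$, require also that $f(x,y)$ differ from the values of $f$ at all earlier points. Only finitely many points of $H(x)$ with label $n$ are excluded, so this is possible.

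Now $L$ takes every value on every $K(x)$. Any subset of $K$ meets requirements 1 and 2, except perhaps for deciding $\mathcal C$.

We define $H'(x)\subseteq K(x)$ and its labelling by recursion on $x$. Let $g$ be the part of $L'$ already defined on the earlier sections. Enumerate without repetition the set $\Sigma$ of finite partial functions from $N_x$ to $\omega$ as $s_0,s_1,\dots$. Choose $w(s_j)\in K(x)$ with
$$e_{L(w(s_j))}=(g\restriction j)\cup s_j .\tag{1}$$
The map $w$ is one-to-one.

Call $Z\subseteq\Sigma$ *dense above* $t$ if every extension of $t$ in $\Sigma$ has an extension in $Z$. Such a $Z$ contains infinitely many extensions of $t$. If it is split into two pieces, one piece is dense above some extension of $t$.

Let $m_0,m_1,\dots$ list every natural number infinitely often. Start with $Z_0=\Sigma$ and $t_0=\emptyset$. Suppose $Z_k$ is dense above $t_k$. Choose $Z_{k+1}\subseteq Z_k$ and $t\supseteq t_k$ such that $Z_{k+1}$ is dense above $t$, and $w[Z_{k+1}]$ is contained in or disjoint from $C_k$. Choose $u_k\in Z_{k+1}$ extending $t$ with $y_k:=w(u_k)\notin\operatorname{dom}t$. Put
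$$t_{k+1}=t\cup\{(y_k,m_k)\}.$$

Let $H'(x)=\{y_k:k\in\omega\}$ and $L'(y_k)=m_k$. The $y_k$ are distinct, and $H'(x)$ decides $\mathcal C$. For $j<k$ we have $e_{L(y_k)}(y_j)=u_k(y_j)=m_j$. This is (C1) within the present section.

For earlier sections, (1) gives (C2). It also gives (C1), because the $u_k$ are distinct and so their indices in the enumeration of $\Sigma$ tend to infinity. ∎

### The ultrafilter

Write $F\sqsubseteq G$ when $F$ is an initial segment of $G$. The following lemma is a familiar kind of coherence construction on $\omega_1$.

**Lemma 4.2.** *There are finite sets $F_\alpha(x)\subseteq\alpha$, for $\alpha<\omega_1$ and $x\in\omega$, such that:*

* **(F1)** *$F_0(x)=\emptyset$ and $F_{\alpha+1}(x)=F_\alpha(x)\cup\{\alpha\}$. For limit $\alpha$, $F_\alpha(x)=F_{\beta(\alpha,x)}(x)$ for some $\beta(\alpha,x)<\alpha$.*
* **(F2)** *If $\beta<\alpha$, then $F_\beta(x)\sqsubseteq F_\alpha(x)$ for all but finitely many $x$.*
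* **(F3)** *For each $\alpha$, $x-|F_\alpha(x)|\to\infty$ as $x\to\infty$.*

*Proof.* Successor steps preserve these properties. At a limit $\alpha$, take $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. Choose $0=k_0<k_1<\cdots$ such that, for $n\ge1$ and $x\ge k_n$,
$$F_{\alpha_{n-1}}(x)\sqsubseteq F_{\alpha_n}(x)\quad\text{and}\quad |F_{\alpha_n}(x)|\le x-n.$$
Put $\beta(\alpha,x)=\alpha_n$ for $k_n\le x<k_{n+1}$. ∎

Using CH, list all tasks in a sequence of length $\omega_1$, each occurring uncountably often. Define labelled sets $(H_\alpha,L_\alpha)$ recursively.

* Let $H_0(x)=N_x$, with any admissible labelling $L_0$.
* At a limit $\alpha$, copy the $x$th section and its labelling from stage $\beta(\alpha,x)$.
* Obtain stage $\alpha+1$ by applying Lemma 4.1 to stage $\alpha$, the $\alpha$th task, and
$$\mathcal B_x=\{H_{\gamma+1}(x):\gamma<\alpha,\ F_\gamma(x)=F_\alpha(x)\}.$$

By induction, the $x$th labelled section at stage $\alpha$ is that of stage $\max F_\alpha(x)+1$, or that of stage 0 if $F_\alpha(x)=\emptyset$. In particular:
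$$\text{if }F_\alpha(x)=F_\beta(x),\text{ then stages }\alpha\text{ and }\beta\text{ have the same }x\text{th labelled section.}\tag{2}$$
This also shows that $\mathcal B_x$ satisfies the hypothesis of Lemma 4.1.

**Lemma 4.3.**

(a) *If $\gamma\in F_\alpha(x)$, then $F_\gamma(x)=F_\alpha(x)\cap\gamma$.*

(b) *If $F_\beta(x)\sqsubseteq F_\alpha(x)$, then $H_\alpha(x)\subseteq H_\beta(x)$. In particular, if $\gamma\in F_\alpha(x)$, then $H_\alpha(x)\subseteq H_{\gamma+1}(x)$ and $L_\gamma$ is finite-to-one on $H_\alpha(x)$.*

(c) *If $\gamma\notin F_\alpha(x)$, then only finitely many $y\in H_\alpha(x)\cap H_{\gamma+1}(x)$ have $L_\alpha(y)=0$.*

*Proof.* Part (a) follows from (F1) by induction.

For (b), if $\gamma=\max F_\alpha(x)$, then $H_\alpha(x)=H_{\gamma+1}(x)\subseteq H_\gamma(x)$ and $F_\gamma(x)=F_\alpha(x)\setminus\{\gamma\}$. Repeat this until $F_\beta(x)$ is reached, and use (2).

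For (c), let $J$ be the longest common initial segment of $F_\alpha(x)$ and $F_{\gamma+1}(x)$. Since $\gamma\notin J$, we can put $\delta=\min(F_{\gamma+1}(x)\setminus J)$. Then $F_\delta(x)=J$ and $H_{\gamma+1}(x)\subseteq H_{\delta+1}(x)$.

If $J=F_\alpha(x)$, then $L_\alpha=L_\delta$ on this section, and this function is finite-to-one on $H_{\delta+1}(x)$.

Otherwise let $\eta=\min(F_\alpha(x)\setminus J)$. Then $\eta\ne\delta$, $F_\eta(x)=J$, and $H_\alpha(x)\subseteq H_{\eta+1}(x)$. The sets $H_{\delta+1}(x)$ and $H_{\eta+1}(x)$ are almost disjoint, by the choice of $\mathcal B_x$ at stage $\max(\delta,\eta)$. ∎

By (F2) and Lemma 4.3(b), the sets
$$H_{\alpha,X}=H_\alpha\cap(X\times\omega)\qquad(\alpha<\omega_1,\ X\in\mathcal U)$$
form a filter base. Let $\mathcal W$ be the filter they generate.

**Lemma 4.4.** *$\mathcal W$ is a (2,4)-ultrafilter and $\pi_1(\mathcal W)=\mathcal U$.*

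*Proof.* The tasks ensure (Conv), and they put every set $\{(x,y):y>h(x)\}$ in $\mathcal W$.

Given $A\subseteq\omega^2$, take $\alpha$ such that the sections of $H_\alpha$ decide the sections of $A$. Either $H_\alpha(x)\setminus A(x)$ is finite for $\mathcal U$-almost all $x$, or $H_\alpha(x)\cap A(x)$ is finite for $\mathcal U$-almost all $x$. Bounding these finite sets by a function $h$ shows that $A$ or its complement is in $\mathcal W$. So $\mathcal W$ is an ultrafilter. The form of its base shows that it is in standard position and projects to $\mathcal U$.

For (3F), let $f:\omega^2\to\omega$. Take $\alpha$ such that the sections of $H_\alpha$ decide all the sets $\{y:f(x,y)=n\}$. On each $H_\alpha(x)$, the function $f(x,\cdot)$ is either eventually constant or finite-to-one.

If the first alternative holds $\mathcal U$-almost everywhere, then $f$ factors through $\pi_1$ on a member of $\mathcal W$, and selectivity of $\mathcal U$ gives the conclusion. Otherwise take $\beta>\alpha$ whose task contains $f$. For $\mathcal U$-almost all $x$, $f(x,\cdot)$ is finite-to-one on $H_\beta(x)$. So $f$ is one-to-one on some $H_{\beta+1,X}$.

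Corollary 3.2 now shows that $\mathcal W$ is (2,4)-weakly Ramsey. ∎

### Decoding

For a finite sequence $y_0,\dots,y_k$, compute
$$n_k=L_0(y_k),\qquad n_j=e_{n_{j+1}}(y_j)\quad(j=k-1,\dots,0).\tag{3}$$
Put $D(y_0,\dots,y_k)=n_0$ if all these values are defined.

We will build realizations in $H_{\alpha,X}$ by choosing $z_0<z_1<\cdots$ in turn. At a root we choose from $X$. At a child of a root with value $x$ we choose from $H_\alpha(x)$. At certain positions we impose a further requirement, which depends only on earlier choices and leaves infinitely many candidates. All other positions are filled arbitrarily.

*Proof of Theorem B(1).* Let $r$ be a root with children $i_0<i_1<\cdots$. For $z\in[\omega]^\omega$ put
$$c(z)=D(z_{i_0},\dots,z_{i_x}),\qquad\text{where }x=z_r,$$
with $c(z)=0$ if this is undefined. The function $c$ is continuous.

Fix $\alpha<\omega_1$, $X\in\mathcal U$ and a desired value $m$. By (F3), choose $z_r=x\in X$ with $|F_\alpha(x)|\le x$. Put $\gamma_0=\alpha+(x-|F_\alpha(x)|)$. Then $H_{\gamma_0}(x)\subseteq H_\alpha(x)$, and $F_{\gamma_0}(x)$ has exactly $x$ elements, say $\gamma_1>\dots>\gamma_x$.

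By (2) and Lemma 4.3(a), on the $x$th section we have $L_{\gamma_j}=L_{\gamma_{j+1}+1}$ for $j<x$, and $L_{\gamma_x}=L_0$.

Choose the values $y_j=z_{i_j}$, for $j\le x$, in $H_{\gamma_0}(x)$. First require $L_{\gamma_0}(y_0)=m$. Given $y_j$, require
$$e_{L_{\gamma_{j+1}}(y_{j+1})}(y_j)=L_{\gamma_{j+1}+1}(y_j)=L_{\gamma_j}(y_j).$$
All sufficiently large $y_{j+1}$ satisfy this by (C1), since $H_{\gamma_0}(x)\subseteq H_{\gamma_{j+1}+1}(x)$. The computation (3) now gives $n_j=L_{\gamma_j}(y_j)$ for every $j\le x$. Hence $c(z)=m$. ∎

*Proof of Theorem B(2).* By part (1), we may assume that all columns of $p$ are finite.

Let $a_0$ exceed every cut. Given $a_j$, let $r_j$ be the root below $a_j$ whose last child $i_j$ is largest, and put $a_{j+1}=i_j+1$. Since $a_j$ is not a cut, $i_j\ge a_j$. Thus $i_{j+1}>i_j$, and the maximality of $i_j$ gives $r_{j+1}\ge a_j$. Also $r_{j+1}<i_j$, because $r_{j+1}\le i_j$ and $i_j$ is not a root. Therefore
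$$r_0<r_1<i_0<r_2<i_1<r_3<\cdots.$$

Write $x_j=z_{r_j}$ and $y_j=z_{i_j}$. Note that $x_{j+1}$ is chosen before $y_j$. Consider the open set
$$\mathcal O=\{z:\ D(y_0,\dots,y_k)=1\text{ for some }k\}.$$
Fix $\alpha<\omega_1$ and $X\in\mathcal U$. We show that $[H_{\alpha,X}]_p$ meets both $\mathcal O$ and its complement.

**A realization in $\mathcal O$.** Put $\beta_0=\alpha$ and choose $x_0\in X$. Given $\beta_j$ and $x_j$, stop if $F_{\beta_j}(x_j)=\emptyset$. Otherwise put
$$\beta_{j+1}=\max F_{\beta_j}(x_j)<\beta_j,$$
and require $\beta_{j+1}\in F_\alpha(x_{j+1})$. By (F1) and (F2), all sufficiently large $x_{j+1}$ satisfy this. The ordinals decrease, so the process stops at some $k$. For $j<k$ we have
$$H_\alpha(x_j)\subseteq H_{\beta_j}(x_j)=H_{\beta_{j+1}+1}(x_j),\qquad H_\alpha(x_{j+1})\subseteq H_{\beta_{j+1}+1}(x_{j+1}).$$

Require $L_\alpha(y_0)=1$. For $j<k$, use (C1) and (2) to choose $y_{j+1}$ so large that
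$$e_{L_{\beta_{j+1}}(y_{j+1})}(y_j)=L_{\beta_{j+1}+1}(y_j)=L_{\beta_j}(y_j).$$
Since $F_{\beta_k}(x_k)=\emptyset$, we have $L_0(y_k)=L_{\beta_k}(y_k)$. So (3) gives $n_j=L_{\beta_j}(y_j)$ for all $j\le k$, and $D(y_0,\dots,y_k)=1$.

**A realization outside $\mathcal O$.** Choose the $x_j$ arbitrarily. When $y_j\in H_\alpha(x_j)$ is chosen, $x_{j+1}$ is already known. Require:

(i) $L_\alpha(y_j)=0$;

(ii) $L_\gamma(y_j)\ne1$ for all $\gamma\in F_\alpha(x_j)$;

(iii) $y_j\notin H_{\gamma+1}(x_j)$ for all $\gamma\in F_\alpha(x_{j+1})\setminus F_\alpha(x_j)$.

Infinitely many candidates satisfy (i). By Lemma 4.3(b) and (c), only finitely many of these violate (ii) or (iii).

Suppose $D(y_0,\dots,y_k)$ is defined. We show by downward induction on $j$ that
$$n_j=L_\gamma(y_j)\quad\text{for some }\gamma\in F_\alpha(x_j)\cup\{\alpha\}.\tag{4}$$
For $j=k$, take the least such $\gamma$. Then $F_\gamma(x_k)=\emptyset$, so $L_\gamma(y_k)=L_0(y_k)=n_k$.

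Suppose $n_{j+1}=L_\gamma(y_{j+1})$ as in (4). If $\gamma=\alpha$, then $e_{n_{j+1}}=e_0=\emptyset$ by (i), and $n_j$ would be undefined. So $\gamma\in F_\alpha(x_{j+1})$, and hence $y_{j+1}\in H_{\gamma+1}(x_{j+1})$. By (C2),
$$y_j\in H_{\gamma+1}(x_j)\quad\text{and}\quad n_j=L_{\gamma+1}(y_j).$$
By (iii), $\gamma\in F_\alpha(x_j)$. Let $\delta$ be the next element of $F_\alpha(x_j)\cup\{\alpha\}$ after $\gamma$. Then $F_\delta(x_j)=F_{\gamma+1}(x_j)$, so $n_j=L_\delta(y_j)$ by (2). This proves (4).

By (4), (i) and (ii), $n_0\neq1$. Since $k$ was arbitrary, the realization lies outside $\mathcal O$. ∎

## 5. Proof of Theorem C

We use three known consequences of PFA.

**(P1)** Martin's axiom $\mathrm{MA}_{\aleph_1}$.

**(P2)** (Baumgartner [2, §7].) For every tree $T$ of size at most $\aleph_1$ and height at most $\omega_1$, there is $f:T\to\omega$ such that $t,u$ are comparable whenever $s\le t,u$ and $f(s)=f(t)=f(u)$.

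**(P3)** (Viale–Weiß [12]; see also Krueger [9, Theorem 1.4].) For every regular $\theta\ge\omega_2$ and every $a\in H(\theta)$, there is $M\prec H(\theta)$ of size $\aleph_1$, with $\omega_1\cup\{a\}\subseteq M$, such that the following hold for each $Y\in M$.

* *Covering.* Every countable subset of $Y\cap M$ is contained in a countable member of $M$.
* *Guessing.* If $d\subseteq Y\cap M$ and $d\cap c\in M$ for every countable $c\in M$, then $d=d'\cap M$ for some $d'\in M$.

The next lemma exploits the difference between pairs and triples under Martin's axiom. Related $\sigma$-linked forcing arguments appear in [8] and in the work of Avilés and Todorcevic on multiple gaps [1].

**Lemma 5.1** ($\mathrm{MA}_{\aleph_1}$). *Let $\mathcal A$ be an almost disjoint family of size at most $\aleph_1$. There is a countable $\mathcal C\subseteq\mathcal P(\omega)$ such that any set deciding $\mathcal C$ has infinite intersection with at most two members of $\mathcal A$.*

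*Proof.* A condition is a tuple $(n,u,v,a)$, where $u,v:n\to[\omega]^{<\omega}$ and $a$ is a finite subfamily of $\mathcal A$ whose pairwise intersections lie below $n$. A condition $(n',u',v',a')$ extends it if each component extends and
$$A\cap i\in\{u'(i),v'(i)\}\quad\text{for all }A\in a\text{ and }i\in A\cap[n,n').$$

Two conditions $(n,u,v,a)$ and $(n,u,v,b)$ have a common extension with any sufficiently large first coordinate. This is because each $i\ge n$ belongs to at most two members of $a\cup b$. So the forcing is $\sigma$-linked. The same observation shows that it is dense to make $n$ large and to put any given $A$ into $a$.

Martin's axiom now gives $u,v:\omega\to[\omega]^{<\omega}$ such that, for every $A\in\mathcal A$, we have $A\cap i\in\{u(i),v(i)\}$ for all but finitely many $i\in A$.

Let $\mathcal C$ consist of the sets $\{i:k\in u(i)\}$ and $\{i:k\in v(i)\}$, for $k\in\omega$. If an infinite set $B$ decides $\mathcal C$, then $u(i)$ and $v(i)$ converge in $\mathcal P(\omega)$ along $B$. Any $A\in\mathcal A$ with $A\cap B$ infinite equals one of the two limits. ∎

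**Proposition 5.2** (PFA). *Every ultrafilter $\mathcal W$ in standard position that satisfies (Conv) is a sum.*

*Proof.* Put $\mathcal U=\pi_1(\mathcal W)$. Take $M$ as in (P3), with $\theta$ large and $\mathcal W\in M$. Enumerate $\mathcal P(\omega)\cap M$ as $\langle C_\alpha:\alpha<\omega_1\rangle$. Enumerate $\mathcal W\cap M$ as $\langle K_\alpha:\alpha<\omega_1\rangle$, with each member repeated uncountably often.

By covering, (Conv) and elementarity, we can recursively choose $H_\alpha\in\mathcal W\cap M$ with $H_\alpha\subseteq K_\alpha$, such that each section of $H_\alpha$ is empty or infinite and decides
$$\{C_\beta:\beta<\alpha\}\cup\{H_\beta(x):\beta<\alpha,\ x\in\omega\}.$$

**Step 1: countably many chains cover $\omega_1$.** Let $T_x=\{\alpha:H_\alpha(x)\neq\emptyset\}$. For $\beta<\alpha$ in $T_x$, put $\beta<_x\alpha$ if $H_\alpha(x)\subseteq^*H_\beta(x)$, where $\subseteq^*$ is inclusion modulo a finite set. Incomparable nodes have almost disjoint $x$th sections. So the predecessors of any node are pairwise comparable, and $T_x$ is a tree of height at most $\omega_1$.

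Take $f_x:T_x\to\omega$ as in (P2). Let $I_{x,n}$ be the set of $<_x$-minimal elements of $f_x^{-1}(n)$. The family $\{H_\beta(x):\beta\in I_{x,n}\}$ is almost disjoint. For $\beta\in I_{x,n}$, the set
$$b_{x,\beta}=\{\alpha\in T_x:\beta\le_x\alpha,\ f_x(\alpha)=n\}$$
is a chain, and these chains cover $T_x$.

Apply Lemma 5.1 to each of these countably many almost disjoint families, and then apply (Conv). We obtain $H\in\mathcal W$, not necessarily in $M$, such that for all $x$ and $n$ at most two $\beta\in I_{x,n}$ have $H(x)\cap H_\beta(x)$ infinite. Call the corresponding chains $b_{x,\beta}$ *selected*. There are countably many selected chains.

For any $\alpha<\omega_1$, the set $H\cap H_\alpha\in\mathcal W$ has an infinite section, say at $x$. Then $\alpha$ belongs to some $b_{x,\beta}$. This chain is selected, since $H_\alpha(x)\subseteq^*H_\beta(x)$. So the selected chains cover $\omega_1$.

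List the uncountable selected chains as $b_j\subseteq T_{x_j}$, with $j$ ranging over a countable set. Together they contain all sufficiently large countable ordinals.

**Step 2: each $b_j$ determines an ultrafilter in $M$.** Put
$$d_j=\{C\in\mathcal P(\omega)\cap M:\ H_\alpha(x_j)\subseteq^*C\text{ for some }\alpha\in b_j\}.$$
This is a nonprincipal ultrafilter of the algebra $\mathcal P(\omega)\cap M$.

Let $c\in M$ be countable, so that $c\subseteq M$. For sufficiently large $\alpha\in b_j$, the set $H_\alpha(x_j)$ decides $c\cap\mathcal P(\omega)$. Since $b_j$ is a chain,
$$d_j\cap c=\{C\in c\cap\mathcal P(\omega):H_\alpha(x_j)\subseteq^*C\}\in M.$$
By guessing, $d_j=\mathcal E_j\cap M$ for some $\mathcal E_j\in M$, which we may take to be a subset of $\mathcal P(\omega)$. By elementarity, $\mathcal E_j$ is a nonprincipal ultrafilter on $\omega$.

By covering, there is a countable set $\mathfrak V\in M$ of nonprincipal ultrafilters that contains every $\mathcal E_j$. Each $K\in\mathcal W\cap M$ equals $K_\alpha$ for some $\alpha$ in some $b_j$, and then $K(x_j)\in\mathcal E_j$. So elementarity gives:
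$$\text{every }K\in\mathcal W\text{ has a section that belongs to some member of }\mathfrak V.\tag{5}$$

**Step 3: $\mathcal W$ is a sum.** Choose a countable family of subsets of $\omega$ that separates the members of $\mathfrak V$. Take $G\in\mathcal W$ whose sections decide this family. Each $G(x)$ belongs to at most one member of $\mathfrak V$. Let $\mathcal V_x$ be that member if it exists, and an arbitrary ultrafilter otherwise.

Let $K\in\mathcal W$ and $X\in\mathcal U$. Applying (5) to $K\cap G\cap(X\times\omega)$ gives $x\in X$ with $K(x)\in\mathcal V_x$. Thus $\{x:K(x)\in\mathcal V_x\}$ meets every member of $\mathcal U$, and so belongs to $\mathcal U$. Hence $\mathcal W\subseteq\mathcal U\text{-}\sum_x\mathcal V_x$, and equality follows by maximality. ∎

*Proof of Theorem C.* Sisnis ultrafilters are (2,4)-ultrafilters by [5]. Conversely, let $\mathcal W$ be a (2,4)-ultrafilter. By Lemmas 2.1 and 2.2 and Proposition 5.2, $\mathcal W=\mathcal U\text{-}\sum_x\mathcal V_x$ with $\mathcal U$ selective.

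Then $\mathcal V_x$ is selective for $\mathcal U$-almost all $x$. Otherwise, choose for almost all $x$ a function $f_x$ that is neither constant nor one-to-one on any member of $\mathcal V_x$. The function $f(x,y)=f_x(y)$ contradicts (3F).

By selectivity of $\mathcal U$, there is $X\in\mathcal U$ such that the $\mathcal V_x$ with $x\in X$ are either all isomorphic or pairwise non-isomorphic. In the first case, choose permutations $f_x$ carrying them to a single ultrafilter $\mathcal V$. By (3F), $f(x,y)=f_x(y)$ is one-to-one on some $H\in\mathcal W$. But $f_x[H(x)]\in\mathcal V$ for almost all $x$, so these images are not pairwise disjoint, a contradiction.

So the second case holds. Changing the $\mathcal V_x$ on a set of indices not in $\mathcal U$, we may assume that $\mathcal U$ and all the $\mathcal V_x$ are selective and pairwise non-isomorphic. Thus $\mathcal W$ is sisnis.

The partition relation now follows as in [4, §6], from this result of Blass [3, Theorem 7]:

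> Assign to each finite increasing sequence $s$ a selective ultrafilter $\mathcal D(s)$, so that any two are equal or non-isomorphic. For every analytic $\mathcal X\subseteq[\omega]^\omega$, one can choose a set $Z(\mathcal D)\in\mathcal D$ for each ultrafilter $\mathcal D$ that occurs, so that $\mathcal X$ contains all or none of the $z\in[\omega]^\omega$ with $z_n\in Z(\mathcal D(z\restriction n))$ for all $n$.

Given an infinite pattern $p$, let $\mathcal D(s)=\mathcal U$ if $|s|$ is a root. Otherwise let $\mathcal D(s)=\mathcal V_x$, where $x=s_{p(|s|)}$. Then
$$H=\{(x,y):x\in Z(\mathcal U),\ y\in Z(\mathcal V_x)\}$$
belongs to $\mathcal W$, and $[H]_p$ is contained in or disjoint from $\mathcal X$. ∎

**Corollary 5.3.** *PFA fails in every generic extension by $\mathcal P(\omega^2)/(\mathrm{Fin}\otimes\mathrm{Fin})$.*

*Proof.* By [5], the generic ultrafilter is a (2,4)-ultrafilter and a weak P-point. A sum is never a weak P-point. ∎
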